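# Sharp degree bounds for stochastic barrier certificates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrier certificates bound the failure probability of a polynomial stochastic differential equation (SDE) by semidefinite programming. Feng, Chen, Xue, Sankaranarayanan and Zhan asked whether their unbounded-time bound converges to the exact probability as the degree grows. We answer this question and determine the degree required. For every polynomial SDE on a compact semialgebraic domain, however degenerate, sum-of-squares certificates of degree
$$\delta^{-1}\exp O\big(T+\sqrt{T\log(1/\delta\varepsilon)}\big)$$
achieve error $\varepsilon$ up to a geometric tolerance $\delta$ on the horizon $T$. The exponent of $\delta$ and the square-root term are both optimal. On the infinite horizon we obtain convergence with polynomial degree bounds. For elliptic diffusions on smooth domains we prove exponential convergence.

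## 1. The problem and previous results

Consider
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad L=b\cdot\nabla+\tfrac12\operatorname{tr}(\sigma\sigma^{\top}\nabla^2),$$
on $\mathbb R^n$, with $b$ and $\sigma$ polynomial. Write $X^x$ for the solution started at $x$.

A *description* is a finite family of finite lists $g=(g_1,g_2,\dots)$ of polynomials, each containing a ball constraint $\rho^2-|x|^2$. It defines
$$Z=\bigcup_g\{g_i\ge0\ \forall i\},\qquad Z^\delta=\bigcup_g\{g_i\ge-\delta\ \forall i\}.$$
Every compact semialgebraic set has a description. Let $Q_d(Z)$ consist of the polynomials that, for each list $g$, can be written as $h_0+\sum g_ih_i$, with the $h_i$ sums of squares (SOS) and all terms of degree at most $d$. Define $Q_d^T(Z)$ in the same way in the variables $(t,x)$, with the extra generator $t(T-t)$.

An *instance* consists of the SDE and descriptions of a domain $\mathcal X$, an unsafe set $\mathcal U$ and an initial set $\mathcal I$, all nonempty. We assume $\mathcal U^\delta\cup\mathcal I^\delta\subseteq\mathcal X^\delta$ for $\delta\geq0$. This is automatic if the constraints of $\mathcal X$ are included in the other two descriptions. For $T\le\infty$ put
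$$p_\delta(T)=\sup_{x\in\mathcal I^\delta}\mathbb P\big(\exists t\le T+\delta:\ X^x_t\in\mathcal U^\delta\text{ and }X^x_s\in\mathcal X^\delta\ \forall s\le t\big).$$
The exact failure probability is $p(T)=p_0(T)$.

Let $\beta_d(T)$ be the infimum of the $\beta$ for which a polynomial $H(t,x)$ satisfies
$$H,\ -\partial_tH,\ -(\partial_t+L)H\in Q^T_d(\mathcal X),\qquad H-1\in Q_d^T(\mathcal U),\qquad \beta-H(0,\cdot)\in Q_d(\mathcal I).\tag{1}$$
This is a semidefinite program. Let $\beta_d(\infty)$ be its time-independent version, the classical program of Prajna, Jadbabaie and Pappas [2].

Let $\underline\beta_d(T)$ be the value when $\deg H\le d$ and we require only pointwise inequalities: for $t\in[0,T]$, $H\ge0$ on $\mathcal X$, $(\partial_t+L)H\le0$ on $\mathcal X\setminus\mathcal U$ and $H\ge1$ on $\mathcal U$; and $H(0,\cdot)\le\beta$ on $\mathcal I$. Optional stopping gives
$$p(T)\le\underline\beta_d(T)\le\beta_d(T)\le\beta_d(\infty).$$
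The finite-horizon program of Feng et al. [1] lies between $\underline\beta_d(T)$ and $\beta_d(T)$. We prove upper bounds for the larger value and lower bounds for the smaller.

For unbounded time, [1] adds an *exponential certificate*. In the scalar case this gives a polynomial $V$ and $\gamma>0$ with
$$V\ge0\text{ and }LV\le-\gamma V\text{ on }\mathcal X,\qquad V\ge1\text{ on }\mathcal U.\tag{2}$$
Put $v_0=\max_{\mathcal I}V$. Optional stopping for $e^{\gamma t}V(X_t)$ bounds the probability of a first failure after time $T$ by $v_0e^{-\gamma T}$. Hence
$$p(\infty)\le\widehat\beta_d:=\inf_{T\ge1}\big(\beta_d(T)+v_0e^{-\gamma T}\big).$$
The conclusion of [1] asks whether this kind of bound converges to $p(\infty)$.

**Previous results.**

- Miller, Tacchi, Henrion and Sznaier [3] proved qualitative convergence of a related finite-horizon hierarchy, using occupation measures.
- Under uniform ellipticity and regularity assumptions, Henrion, Junca and Velasco [4] proved convergence for exit problems. Under assumptions of the same kind, Xue proved completeness of polynomial certificates for finite-horizon safety [5] and infinite-horizon reach-avoid problems [6]. None of the three examples in [1] is uniformly elliptic.
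- Schlosser, Tacchi-Bénard and Lazarev [7] obtained a rate $O(d^{-1/c})$ for the hierarchy of [4], from an effective Positivstellensatz whose exponents grow with the dimension. I know of no previous degree bound for general degenerate diffusions.
- For polynomials of bounded degree, a positivity margin $\varepsilon$ costs SOS degree $\varepsilon^{-1/2}$ in the worst case, up to logarithms (Zhao and Gan [8]). So a general Positivstellensatz, used as a black box, cannot give degrees subpolynomial in $1/\varepsilon$.

## 2. New results

Constants $C,c>0$ depend only on the instance (and on $V,\gamma$ when these occur). They may change from line to line.

**Theorem 1.** For every instance there is $C$ such that, for all $T\ge1$ and $\delta,\varepsilon\in(0,\frac12]$,
$$\beta_d(T)\le p_\delta(T)+\varepsilon\qquad\text{whenever}\qquad d\ge\frac1\delta\exp\Big(CT+C\sqrt{T\log\tfrac1{\delta\varepsilon}}\Big).$$

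There is no assumption on the rank of $\sigma$ or on the boundaries.

**Corollary 2.** Fix $1\le T<\infty$ and let $d\to\infty$.

1. $\beta_d(T)\to p(T)$.
2. For each fixed $\delta>0$, eventually $\beta_d(T)\le p_\delta(T)+\exp(-c\log^2d/T)$.
3. If $p_\delta(T)-p(T)=O(\delta^a)$ with $a>0$, then $\beta_d(T)-p(T)\le d^{-a+o(1)}$.
4. For almost every $s>0$, the instance $(\mathcal X^s,\mathcal U^s,\mathcal I^s)$ with horizon $T+s$ has error at most $d^{-1+o(1)}$, in every dimension.

**Theorem 3 (sharpness).**

(a) There is a one-dimensional instance, satisfying (2), with $p_\delta(\infty)=0$ for small $\delta$ and $\underline\beta_d(T)\ge\exp(-C\log^2d/T)$ for $2\le T\le\log d$.

(b) There is an instance with $p_\delta(T)-p(T)=O(\delta)$ and $\underline\beta_d(T)-p(T)\ge c/d$ for all $T\ge1$.

**Theorem 4 (infinite horizon).** Let $\delta\in(0,\frac12]$.

(a) If (2) holds, then $\widehat\beta_d\to p(\infty)$, and $\widehat\beta_d\le p_\delta(\infty)+\delta$ for $d\ge\delta^{-C}$.

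(b) Suppose that from every point of $\mathcal X$ the process leaves $\mathcal X$ with positive probability. Then $\beta_d(\infty)\to p(\infty)$, and $\beta_d(\infty)\le p_\delta(\infty)+\delta$ for $d\ge\delta^{-C}$.

Part (a) answers the question of [1] on compact domains. Section 7 treats unbounded domains.

The hypothesis of (b) holds if $\sigma(x)^\top\xi\neq0$ on $\mathcal X$ for a single fixed vector $\xi$, since then $Le^{M\xi\cdot x}>0$ for large $M$. The hypothesis cannot be dropped. For $\dot x=x^2$ on $[-1,1]$, with $\mathcal I=\{-\frac12\}$ and $\mathcal U=\{1\}$, every time-independent certificate is nonincreasing. So $\beta_d(\infty)=1$, although $p(\infty)=0$.

**Theorem 5 (exponential convergence).** Let $\mathcal X$ be described by one list $(g_1,\dots,g_k)$, $k\ge2$. Suppose that at each point of $\mathcal X$ the matrix $\sigma\sigma^\top$ is positive definite, at most one $g_i$ vanishes, and a vanishing $g_i$ has nonzero gradient. Describe $\mathcal U=\mathcal X\cap\{g_1=0\}$ by appending $-g_1$ to the list, and $\mathcal I=\{x^0\}$ by appending the polynomials $\pm(x_i-x_i^0)$. Then
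$$0\le\beta_d(\infty)-p(\infty)\le Ce^{-cd}.$$
On such domains the same rate holds for the exit-location hierarchy of [4] with polynomial boundary data.

**Method.** The expectation of a square is an integral of squares. We construct a Feynman–Kac barrier for which every constraint in (1) is, path by path, an identity between squares of smooth functions. We then truncate inside the squares. This last step, with the residual absorbed through a coefficient norm, is a known device in polynomial optimization [8, 9].

## 3. Proof of Theorem 1

### 3.1 Conventions

Put
$$N=2n+12+\Big\lceil\sqrt{T^{-1}\log(1/\delta\varepsilon)}\Big\rceil,\qquad K=e^{NT},\qquad S=T+2.$$
Then $N,S\le K$ and $1/(\delta\varepsilon)\le K^N$. In particular, factors $C^N$ and $N^N$, and fixed powers of $1/(\delta\varepsilon)$, are at most $K^{CN}$. It suffices to solve (1) in degree $K^C/\delta$ with $\beta\le p_\delta(T)+7T\varepsilon$, and then replace $\varepsilon$ by $\varepsilon/(7T)$.

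All fixed cutoff and bump functions are chosen in the Gevrey class of order 2. Their derivatives of order $j\ge1$ are thus at most $(Cj^2)^j$.

Let $B=[-\rho-2,\rho+2]^n$ and $\mathbb B=[0,T]\times B$. Multiply $b$ and $\sigma$ by a compactly supported cutoff equal to 1 on $B$. This changes no $p_\delta$ with $\delta\le1$. The flow $x\mapsto X^x_s$ is now smooth. Its derivatives are jointly continuous, have all moments, and solve the formally differentiated equations [10].

Call a smooth function $f$ on $\mathbb B$ *tame* if
$$|\partial^\alpha f|\le K^{CN}\delta^{-|\alpha|}\qquad(|\alpha|\le N).$$
A *tame square* is a function $\int f_\omega^2\,\mu(d\omega)$, where $\mu$ is $\sigma$-finite and $(f_\omega)$ is a measurable family of smooth functions satisfying, at every point of $\mathbb B$,
$$\int|\partial^\alpha f_\omega|^2\,\mu(d\omega)\le K^{CN}\delta^{-2|\alpha|}\qquad(|\alpha|\le N).$$
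Sums and products of tame functions are tame. Tame squares are closed under addition and under multiplication by the square of a tame function. We use these operations a bounded number of times.

### 3.2 From tame squares to polynomial certificates

Expand a function on $\mathbb B$ in the tensor Chebyshev basis of that box, $v=\sum c_\nu\mathsf T_\nu$. Let $v_D$ be its truncation to $|\nu|\le D$. The norm $\|v\|=\sum|c_\nu|$ is submultiplicative. For a polynomial $e$ of degree at most $D$,
$$\|e\|\pm e\in Q^T_{CD}(Z).\tag{3}$$
Indeed, $1-y^2\in Q_2^T(Z)$ for each normalized coordinate $y$ of the box. So $1\pm\mathsf T_\nu\in Q^T_{CD}(Z)$, by the identities
$$1-\mathsf T_j(y)^2=(1-y^2)\mathsf U_{j-1}(y)^2,\qquad 1-v^2w^2=(1-v^2)+v^2(1-w^2),$$
$$1\pm v=\tfrac12(1\pm v)^2+\tfrac12(1-v^2).$$
Here $\mathsf U_j$ is the Chebyshev polynomial of the second kind.

**Lemma 6.** Let $\mathcal Pv$ be one of $v$, $-\partial_tv$, $-(\partial_t+L)v$, $-v(0,\cdot)$, and let $c_0\in\mathbb R$. Suppose that $u$ and $f=\mathcal Pu+c_0$ are tame, and that $f$ agrees with a tame square $h$ on $[0,T]\times Z^{\delta/4}$. If $D=\lceil K^A/\delta\rceil$ with $A$ a sufficiently large constant, then
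$$\mathcal Pu_D+c_0+\varepsilon\in Q^T_{CD}(Z).$$

*Proof.* Fix a list $g$ in the description of $Z$. Choose cutoffs with $\zeta_0^2+\zeta_1^2=1$, where $\zeta_0=0$ on $(-\infty,-\frac14]$ and $\zeta_1=0$ on $[-\frac18,\infty)$. Put
$$\psi_0=\prod_j\zeta_0(g_j/\delta),\qquad\psi_i=\zeta_1(g_i/\delta)\prod_{j<i}\zeta_0(g_j/\delta),\qquad\tilde\psi_i=\psi_i/\sqrt{-g_i},$$
with $\tilde\psi_i=0$ where $g_i\ge-\delta/8$. These functions are tame, $\sum_{i\ge0}\psi_i^2=1$, and $\psi_0$ vanishes outside $Z^{\delta/4}$. Therefore, on all of $\mathbb B$,
$$f=\psi_0^2h+\sum_{i\ge1}\Big(\psi_i\frac{f+1}2\Big)^2+\sum_{i\ge1}g_i\Big(\tilde\psi_i\frac{f-1}2\Big)^2.$$
Thus $f=\sum_{i\ge0}g_ih_i$, with $g_0=1$ and tame squares $h_i=\int f_{i,\omega}^2\,d\mu$.

Let $|v|_j^2=\sum(1+|\nu|)^{2j}c_\nu^2$. Substitute cosines for the normalized coordinates and apply Parseval's identity. For $j\le N$ this gives
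$$|v|_j^2\le K^{CN}\sum_{|\alpha|\le j}\int|\partial^\alpha v|^2\,dm,$$
where $m$ is the product arcsine probability measure. Hence $|u|_j$ and $(\int|f_{i,\omega}|_j^2\,d\mu)^{1/2}$ are at most $K^{CN}\delta^{-j}$.

Since $\|\mathsf T_j'\|=j^2$ and $\|\mathsf T_j''\|\le j^4$, the Cauchy–Schwarz inequality gives
$$\|v\|\le C|v|_{n+2},\qquad\|v-v_D\|+\|\mathcal P(v-v_D)\|\le CD^{n+6-N}|v|_N.$$

The polynomial $\tilde h_i=\int(f_{i,\omega})_D^2\,d\mu$ is SOS, because its Gram matrix is an integral of positive semidefinite matrices. Consider the polynomial
$$e=\mathcal Pu_D+c_0-\sum g_i\tilde h_i=\mathcal P(u_D-u)+\sum g_i(h_i-\tilde h_i).$$
Using $\|v^2-v_D^2\|\le2\|v\|\,\|v-v_D\|$, Cauchy–Schwarz in $\omega$, and $N-n-6\ge N/2$, we get
$$\|e\|\le K^{CN}\delta^{-N}D^{n+6-N}\le K^{(C'-A/2)N}.$$
For large $A$ this is at most $K^{-N}\le\varepsilon$. Now apply (3). ∎

### 3.3 Derivatives of the flow

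**Lemma 7.** The random variable $\Lambda_x=\max_{1\le|\alpha|\le N}\sup_{s\le S}|\partial^\alpha X^x_s|^{1/|\alpha|}\ge1$ satisfies $\mathbb E\Lambda_x^{2N}\le K^{CN}$ for every $x$.

*Proof.* Suppose $dY=(A_1Y+f_1)\,ds+(A_2Y+f_2)\,dW$ with adapted coefficients and $|A_i|\le C$. For $2\le q\le2N$,
$$\big\|\sup_{s\le S}|Y_s|\big\|_{L^q}\le K^C(|Y_0|+F),\qquad F=\big\|\sup_{s\le S}(|f_1|+|f_2|)\big\|_{L^q}.\tag{4}$$
Indeed, the Burkholder–Davis–Gundy constant is $O(\sqrt q)$. So on an interval of length $c/q$, the $L^q$ norm of the supremum is at most twice the initial norm plus $F$. Iterating gives the factor $e^{CqS}\le K^C$.

Let $m_k$ be the maximum over $|\alpha|=k$ of the $L^{2N/k}$ norm of $\sup_{s\le S}|\partial^\alpha X^x_s|$. By (4), $m_1\le K^C$. For $k\ge2$, Faà di Bruno's formula writes the forcing terms as sums over partitions of $\{1,\dots,k\}$ into $j\ge2$ blocks $B_1,\dots,B_j$. By (4) and Hölder's inequality,
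$$m_k\le K^C\sum_{j\ge2}(CN^2)^j\sum_{\{B_1,\dots,B_j\}}\prod_i m_{|B_i|}.$$
For fixed $j$, we have $\sum\prod_i|B_i|!=\frac{k!}{j!}\binom{k-1}{j-1}\le k!\,N^j$. Let $M$ be a large fixed power of $K$. Then $m_k\le k!\,M^{2k-1}$ by induction, because
$$K^Ck!\,M^{2k}\sum_{j\ge2}(CN^3/M)^j\le k!\,M^{2k-1}.$$
Finally, $\mathbb E\Lambda_x^{2N}\le\sum_\alpha m_{|\alpha|}^{2N/|\alpha|}\le(N+1)^n(NM^2)^{2N}$. ∎

The describing polynomials are Lipschitz on $B$. So there is a constant $\kappa\in(0,1]$ such that, for each of our three sets $Z$ and $0\le j\le3$,
$$\operatorname{dist}(z,Z^{j\delta/4})\le\kappa\delta\ \Longrightarrow\ z\in Z^{(j+1)\delta/4}.\tag{5}$$
Put $r=\delta K^{-A_0}$ and $s_0=c\varepsilon\delta^2$, with constants $A_0$ large and $c$ small. In particular $r\le\kappa\delta/3$ and $s_0\le\delta/2$.

For a point $y$ and a stopping time $\tau\le T+1$, let $G(y,\tau)$ be the event that
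$$\sup_{|x-y|\le r}\ \sup_{s\le S}|X^x_s-X^y_s|\le\frac{\kappa\delta}3\quad\text{and}\quad\sup_{\tau\le s\le\tau+s_0}|X^y_s-X^y_\tau|\le\frac{\kappa\delta}3.$$
Then
$$\mathbb P(G(y,\tau)^c)\le\varepsilon.\tag{6}$$
To see this, use the embedding $W^{1,n+1}\subset L^\infty$ on a unit ball and Hölder's inequality:
$$\sup_{|x-y|\le1}\sup_{s\le S}|\nabla X^x_s|\le C\Big(\int_{|x-y|\le1}\Lambda_x^{2N}dx\Big)^{1/N}.$$
By Lemma 7 and Markov's inequality, the first condition fails with probability at most $K^{CN}(3r/\kappa\delta)^N\le\varepsilon/2$. By Doob's inequality, the second fails with probability at most $Cs_0/\delta^2\le\varepsilon/2$.

### 3.4 The smooth barrier

Let $\lambda=1/(\varepsilon s_0)\le K^{CN}$ and $\eta=e^{-\lambda s_0}\le\varepsilon$. Let $\zeta$ be a $[0,1]$-valued cutoff, equal to 0 on $(-\infty,-\frac34]$ and to 1 on $[-\frac12,\infty)$. Put
$$\chi_Z=1-\prod_g\Big(1-\prod_i\zeta(g_i/\delta)\Big).$$
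This function equals 1 on $Z^{\delta/2}$ and 0 outside $Z^{3\delta/4}$. It satisfies $|\partial^\alpha\chi_Z|\le(K^C/\delta)^{|\alpha|}$ on $\mathbb R^n$ for $|\alpha|\le N$. With $\ell=\lceil N\log\lambda\rceil\le K^C$, define
$$a_1=\lambda\chi_{\mathcal U}^{2\ell},\qquad a_2=\lambda(1-\chi_{\mathcal X})^{2\ell},\qquad a=a_1+a_2.$$
One may think of $a_1$ as a failure rate and $a_2$ as a killing rate. Both $\sqrt{a_i}$ obey the tame bounds on all of $\mathbb R^n$.

The high power $2\ell$ gives a sharper bound. For $0\le\chi\le1$,
$$\lambda\chi^{2\ell-N}=\lambda^{N/2\ell}(\lambda\chi^{2\ell})^{1-N/2\ell}\le2(1+\lambda\chi^{2\ell}).$$
Hence, by the chain rule,
$$|\partial^\alpha a|\le(K^C/\delta)^{|\alpha|}(1+a)\qquad(1\le|\alpha|\le N).\tag{7}$$

Let $\varphi$ be a rescaled bump supported in $[T+\delta/2,T+\delta]$ with $\int\varphi^2=1$. Put
$$\theta(t)=\int_0^\infty\varphi(t+v)^2dv,\qquad\text{so that}\quad1-\theta(t)=\int_0^\infty\varphi(t-v)^2dv,\quad-\theta'=\varphi^2.\tag{8}$$
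For a possibly empty interval $J\subseteq[0,S]$, define
$$I^J_s=\int_{[0,s]\setminus J}a(X^x_v)\,dv,\qquad\Phi^J(t,x)=\int_{[0,S]\setminus J}\theta(t+s)\,a_1(X^x_s)\,e^{-I_s^J}ds.$$
Integrating the derivative of $e^{-I^J_s}$ gives
$$1-\Phi^J=e^{-I^J_S}+\int_{[0,S]\setminus J}\big[(1-\theta(t+s))a_1(X^x_s)+a_2(X^x_s)\big]e^{-I^J_s}ds.\tag{9}$$

**Lemma 8.** For almost every noise path and every $J$, each of $\Phi^J$, $1-\Phi^J$ and $-\partial_t\Phi^J$ has the form $\int f_\omega^2\,d\mu$, with
$$\int|\partial^\alpha f_\omega(t,x)|^2d\mu\le K^{CN}\Lambda_x^{2N}\delta^{-2|\alpha|}\qquad(|\alpha|\le N).$$

*Proof.* By (8) and (9), we can take the $f_\omega$ to be products of at most one factor of each of three types: a translate of $\varphi$, a factor $\sqrt{a_i}(X^x_s)$, and $e^{-I^J_s/2}$. The measure $\mu$ is Lebesgue measure in $s$ or $(s,v)$, plus one atom.

The first type satisfies $\int|\varphi^{(j)}|^2\le K^{CN}\delta^{-2j}$. By Faà di Bruno's formula, the second has derivatives at most $K^{CN}(\Lambda_x/\delta)^{|\alpha|}$.

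For the third, write $I=I^J_s$. From (7) and $S\le K$ we get $|\partial^\alpha I|\le(K^C\Lambda_x/\delta)^{|\alpha|}(1+I)$. Therefore
$$|\partial^\alpha e^{-I/2}|\le(K^C\Lambda_x/\delta)^{|\alpha|}(1+I)^Ne^{-I/2}\le K^{CN}(\Lambda_x/\delta)^{|\alpha|},$$
because $(1+I)^Ne^{-I/2}\le(CN)^N$. Leibniz's rule finishes the proof. ∎

Define the smooth function $u=\mathbb E\Phi^\emptyset$. By Lemmas 7 and 8, the functions $u$, $1-u$ and $-\partial_tu$ are tame squares. They are also tame, by Leibniz's rule and Cauchy–Schwarz.

By the Feynman–Kac formula, $F_s(x)=\mathbb E[a_1(X^x_s)e^{-I_s^\emptyset}]$ solves $\partial_sF=(L-a)F$ on $B$. Hence, on $\mathbb B$,
$$(\partial_t+L-a)u=\int_0^S\partial_s[\theta(t+s)F_s]\,ds=-a_1,$$
that is,
$$-(\partial_t+L)u=a_1(1-u)-a_2u.\tag{10}$$
This function is tame. On $[0,T]\times\mathcal X^{\delta/4}$ it equals the tame square $a_1(1-u)$.

### 3.5 The unsafe and initial constraints

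**Lemma 9.**

(i) $u-1+2\varepsilon$ agrees with a tame square on $[0,T]\times\mathcal U^{\delta/4}$.

(ii) $p_\delta(T)+2\varepsilon-u(0,\cdot)$ agrees with a tame square on $[0,T]\times\mathcal I^{\delta/4}$.

*Proof.* In case (i) put $Z=\mathcal U$, $\Psi^J=1-\Phi^J$ and $q=\varepsilon$. In case (ii) put $Z=\mathcal I$, $\Psi^J=\Phi^J(0,\cdot)$ and $q=p_\delta(T)+\varepsilon$. In both cases the function in question is $q+\varepsilon-\mathbb E\Psi^\emptyset$.

Let $Y$ be the closed $r$-neighbourhood of $Z^{\delta/4}$. For $y\in Y$ we construct an event $E_y$ and a random interval $J_y$, jointly measurable in $y$ and the noise, such that $\mathbb P(E_y^c)\le q$ and
$$\Psi^\emptyset=\eta\,\Psi^{J_y}\quad\text{on }E_y,\text{ for all }t\in[0,T]\text{ and }x\in Z^{\delta/4}\text{ with }|x-y|\le r.\tag{11}$$

*Case (i).* Take $E_y=G(y,0)$ and $J_y=[0,s_0]$. On $E_y$ and for $s\in J_y$ we have $|X^x_s-x|\le\kappa\delta$. By (5), $X^x_s\in\mathcal U^{\delta/2}\subseteq\mathcal X^{\delta/2}$. Thus $a_1=\lambda$, $a_2=0$ and $\theta(t+s)=1$ during $J_y$. Now (9) gives (11).

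*Case (ii).* Let $\tau=(T+\delta)\wedge\inf\{s:X^y_s\notin\mathcal X^\delta\}$. Take $J_y=[\tau,\tau+s_0]$ and
$$E_y=G(y,\tau)\cap\{X^y_s\notin\mathcal U^\delta\ \forall s\le\tau\}.$$
Since $y\in\mathcal I^\delta$, (6) gives $\mathbb P(E_y^c)\le q$.

On $E_y$ and for $s\le\tau+s_0$, the point $X^x_s$ is within $2\kappa\delta/3$ of $X^y_{s\wedge\tau}\notin\mathcal U^\delta$. So $a_1(X^x_s)=0$, by (5). If $\tau=T+\delta$, both sides of (11) vanish. Otherwise $X^y_\tau$ lies in the closure of the complement of $\mathcal X^\delta$. Then (5) gives $a_2(X^x_s)=\lambda$ for $s\in J_y$, and (11) follows.

*Conclusion.* Let $\psi$ be a rescaled bump supported in the ball of radius $r$, with $\int\psi^2=1$. Put
$$c_y=q+\varepsilon-\mathbb P(E_y^c)-\eta\,\mathbb P(E_y)\in[0,2].$$
For $x\in Z^{\delta/4}$, (11) gives
$$q+\varepsilon-\mathbb E\Psi^\emptyset=\int_Y\psi(x-y)^2\Big\{c_y+\mathbb E\big[1_{E_y^c}(1-\Psi^\emptyset)\big]+\eta\,\mathbb E\big[1_{E_y}(1-\Psi^{J_y})\big]\Big\}dy.$$
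Neither $E_y$ nor $J_y$ depends on $(t,x)$. Also $\int|\partial^\alpha\psi|^2\le K^{CN}\delta^{-2|\alpha|}$ for $|\alpha|\le N$, since $r=\delta K^{-A_0}$. By Lemmas 7 and 8, the right side is a tame square. ∎

### 3.6 End of the proof

Apply Lemma 6 to $u$, to $-\partial_tu$, to (10), and to the two functions of Lemma 9. Note that $T-t=(t(T-t)+(T-t)^2)/T$ lies in every $Q_2^T(Z)$. It follows that
$$H=u_D+3\varepsilon+\varepsilon(T-t),\qquad\beta=p_\delta(T)+(6+T)\varepsilon$$
satisfy (1) in degree $CD\le K^C/\delta$. This proves Theorem 1. ∎

*Proof of Corollary 2.* We first show that $p_\delta(T)\to p(T)$ as $\delta\to0$. Take $\delta_j\to0$ and asymptotically optimal points $x_j\in\mathcal I^{\delta_j}$. Along a subsequence, $x_j\to x\in\mathcal I$, and almost surely $X^{x_j}\to X^x$ uniformly on $[0,T+1]$. The sets are closed. So if $X^{x_j}$ fails in the $\delta_j$-enlarged problem for infinitely many $j$, then $X^x$ fails by time $T$. Fatou's lemma gives the claim, and item 1 follows.

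Item 2 is Theorem 1 solved for $\varepsilon$. For item 3, take $\varepsilon=\delta^a$ and $\delta=d^{-1}e^{C'\sqrt{\log d}}$, with $C'$ large in terms of $T$ and $a$. For item 4, the monotone function $s\mapsto p_s(T)$ is differentiable almost everywhere. At each such $s$, item 3 applies with $a=1$. ∎

## 4. Proof of Theorem 4

**(a)** For every $T\geq 1$, Corollary 2 gives $\limsup_d\widehat\beta_d\le p(T)+v_0e^{-\gamma T}$. Let $T\to\infty$. For the degree bound, apply Theorem 1 with $T=C\log(1/\delta)$ and $\varepsilon=\delta/2$.

**(b)** *Step 1: uniform exit.* From each $x\in\mathcal X$, the process leaves some $\mathcal X^{\delta_x}$, $\delta_x>0$, by some finite time with positive probability. That probability is lower semicontinuous in the starting point. By compactness there are $\delta_0,T_0,c>0$ such that, from every point of $\mathcal X^{\delta_0}$, the process leaves $\mathcal X^{\delta_0}$ by time $T_0$ with probability at least $c$. The Markov property gives
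$$\mathbb P(X^x_s\in\mathcal X^{\delta_0}\ \forall s\le T)\le Ce^{-cT}\quad\text{for all }x.\tag{12}$$
Thus $p_\delta(\infty)\le p_\delta(T)+Ce^{-cT}$ for $\delta\le\delta_0$, and so $p_\delta(\infty)\to p(\infty)$. It remains to prove the degree bound, and we may assume $\delta\le\delta_0$.

*Step 2: a strict supersolution.* Choose a smooth $k\ge0$ that vanishes on $\mathcal X$ and equals 1 outside $\mathcal X^{\delta_0}$. The smooth function $v(x)=\int_0^{T_0}\mathbb E\,e^{-\int_0^sk(X^x)}\,ds$ satisfies
$$Lv=kv+\mathbb E\,e^{-\int_0^{T_0}k(X^x)}-1<0\quad\text{on }\mathcal X.$$
Approximate $v$ in $C^2(B)$ by a polynomial, then scale it and add a constant. This gives a polynomial $w$ with $w>0$ and $Lw<-1$ on $\mathcal X$. Putinar's theorem [11] says that a polynomial positive on $Z$ lies in some $Q_d(Z)$. Hence
$$w\in Q_C(\mathcal X)\cap Q_C(\mathcal U),\qquad-Lw-1\in Q_C(\mathcal X),\qquad C-w\in Q_C(\mathcal I).\tag{13}$$

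*Step 3: removing time.* Run Section 3 with $\varepsilon=\delta^2$ and $T=C_1\log(1/\delta)$, where $C_1\ge3$ is large. Then $N=2n+13$, and $K$ is a fixed power of $1/\delta$. So "tame" now means that the $C^N$ norm is at most $\delta^{-C}$.

For $x\in B$, define $\tau$ as in Lemma 9(ii) with $y=x$. On $G(x,\tau)\cap\{\tau\le T-1\}$ we have $I_T^\emptyset\ge\lambda s_0$. By (6) and (12), $\mathbb Ee^{-I_T^\emptyset}\le3\delta^2$. Since $\varphi^2\le C/\delta$,
$$0\le-\partial_tu(0,x)\le C\delta^{-1}\,\mathbb Ee^{-I^\emptyset_T}\le C_2\delta.$$
Consequently $f=(2C_2\delta+\partial_tu(0,\cdot))^{1/2}$ is tame. Put $u^0=u(0,\cdot)$. By (10), the tame function $-Lu^0+2C_2\delta$ equals the tame square $a_1(1-u^0)+f^2$ on $\mathcal X^{\delta/4}$.

The other three constraints for $u^0$ follow from Section 3 at $t=0$. Apply Lemma 6 to $u^0$ and set $t=0$ in the resulting certificates. By (13),
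$$H=u^0_D+3\varepsilon+(2C_2+1)\delta\,w$$
is a time-independent certificate of degree at most $\delta^{-C}$, with $\beta\le p_\delta(\infty)+C\delta$. Replace $\delta$ by $\delta/C$. ∎

## 5. Proof of Theorem 5

We use Oka's classical device of lifting to a graph.

Let $Z$ be described by one list $g$, and let $M$ exceed every $g_i$ on the ball of radius $\rho$. Put
$$G(x)=(x/\rho,\ 1-g_1(x)/M,\ 1-g_2(x)/M,\dots)\in\mathbb R^m.$$
The preimage of the cube $[-1,1]^m$ is $Z$, even among complex $x$.

Each $1-G_j^2$ lies in $Q_C(Z)$. For the first $n$ coordinates this follows from the ball constraint. For the others, put $v=g_i/M$, apply Putinar's theorem to $2-v$, and use
$$v(2-v)=\tfrac12v(2-v)^2+\tfrac12(2-v)v^2.$$
The proof of (3), with the Chebyshev norm of the cube, now gives
$$\|e\|\pm e\circ G\in Q_{CD}(Z)\qquad\text{for }\deg e\le D.\tag{14}$$

The graph $G(\mathbb C^n)$ is a closed complex submanifold. Its ideal sheaf is generated by the polynomials $\Gamma_j(y)=y_j-G_j(\rho y_1,\dots,\rho y_n)$, $j>n$. The cube has a basis of convex, hence Stein, complex neighbourhoods. Let $\mathcal O$ be the ring of real-analytic functions near the cube. Cartan's Theorem B [12], followed by taking real parts, gives two facts:

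- Every function real-analytic near $Z$ equals $F\circ G$ near $Z$, for some $F\in\mathcal O$.
- If $F\in\mathcal O$ and $F\circ G=0$ near $Z$, then $F=\sum A_j\Gamma_j$ with $A_j\in\mathcal O$.

**Lemma 10.** Let $F\in\mathcal O$, let $\mathcal P\in\{\pm\mathrm{id},-L\}$, and let $q$ be a polynomial. Suppose that near $Z$,
$$\mathcal P(F\circ G)+q=\sum_{i\ge0}g_i\sum_lf_{il}^2,$$
with $g_0=1$ and finitely many real-analytic $f_{il}$. Then $\mathcal P(F_D\circ G)+q+Ce^{-cD}\in Q_{CD}(Z)$ for all $D\ge1$, with constants independent of $D$.

*Proof.* Regard polynomials in $x$ as polynomials in $y_1,\dots,y_n$. By the chain rule, $\mathcal P(F\circ G)=(\tilde{\mathcal P}F)\circ G$ for all $F$, where $\tilde{\mathcal P}$ is a differential operator with polynomial coefficients. The two facts give an identity in $\mathcal O$:
$$\tilde{\mathcal P}F+q-\sum_{i,l}g_iF_{il}^2-\sum_jA_j\Gamma_j=0.$$
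Chebyshev coefficients of elements of $\mathcal O$ decay exponentially. Truncate $F$, $F_{il}$ and $A_j$ at degree $D$. The left side becomes a polynomial $e$ of degree at most $CD$ with $\|e\|\le Ce^{-cD}$. Substitute $y=G(x)$, which kills the $\Gamma_j$, and apply (14). ∎

Under the hypotheses of Theorem 5, $\mathcal X$ is a compact manifold with analytic boundary, and $\mathcal U$ is a union of boundary components. Let $u$ solve $Lu=0$ with $u=1$ on $\mathcal U$ and $u=0$ on the rest of the boundary. Then $u(x^0)$ is the probability that the first boundary point hit lies in $\mathcal U$. In particular $u(x^0)\le p(\infty)$.

By analytic regularity up to the boundary for elliptic Dirichlet problems [13], $u$ extends analytically to a neighbourhood of $\mathcal X$. The equation $Lu=0$ persists there, so Lemma 10 applies to the generator constraint. We check its hypothesis for the other three constraints.

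*Nonnegativity.* Consider a component of $\mathcal X$ on which $u\not\equiv0$. By the strong maximum principle and Hopf's lemma, $u=v\,g_2\cdots g_k$ nearby, with $v$ analytic and positive. For $i\ge2$ let $P_i=\prod_{j\ge2,\,j\ne i}g_j$. At most one constraint is active at any point, so $\sum P_i>0$ on $\mathcal X$. Thus
$$u=\sum_{i\ge2}g_i\Big(P_i\sqrt{v/\textstyle\sum_jP_j}\Big)^2.$$
Near the other components, take all the squares to be zero.

*Unsafe and initial sets.* Near $\mathcal U$ we have $u-1=g_1A$. Near $x^0$ we have $u(x^0)-u=\sum(x_i-x_i^0)A_i$. The functions $A$ and $A_i$ are analytic, hence differences of two analytic squares. Both signs of $g_1$ and of $x_i-x^0_i$ occur in the respective lists.

The lists of $\mathcal U$ and $\mathcal I$ extend that of $\mathcal X$. So, with a common $M$, one lift $F$ of $u$ serves for all four constraints. Ellipticity implies the hypothesis of Theorem 4(b), so (13) is available. By Lemma 10,
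$$H=F_D\circ G+Ce^{-cD}(1+w)$$
is a certificate of degree at most $CD$ with $\beta\le u(x^0)+C'e^{-cD}$.

The exit-location program minimizes $H(x^0)$ subject to $-LH\in Q_d(\mathcal X)$ and $H-q\in Q_d(\partial\mathcal X)$, where $\partial\mathcal X$ is described by the lists $(g,-g_i)$. Let $u$ solve $Lu=0$ with boundary values $q$. Then $u-q=g_iA_i$ near the $i$-th boundary piece, and the same argument applies. Lower bounds follow on replacing $q$ by $-q$. ∎

## 6. Proof of Theorem 3

**(a)** Take the population model of [1, Example 1],
$$dX=-X\,dt+X\,dW/\sqrt2,\tag{15}$$
with $\mathcal X=[-2,2]$, $\mathcal U=[-2,-1]$ and $\mathcal I=\{1\}$. The sign of $X$ never changes, so $p_\delta(\infty)=0$ for small $\delta$. The polynomial $V=x^2$ satisfies (2). Moreover
$$\log|X^x_t|=\log|x|-5t/4+W_t/\sqrt2.$$

Let $(H,\beta)$ be feasible for $\underline\beta_d(T)$. Put $t=T/2$, $h=H(t,\cdot)$ and $R=\log^2d/T$. Then $R\ge\log d\ge T\ge2$.

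Start at 1 and kill the process when it exceeds 2. The density of $\log X_t$ at $z\le0$ is the Gaussian density multiplied by the Brownian bridge factor
$$1-\exp\big(-4\log2\,(\log2-z)/t\big)\ge c/t.$$
It is therefore at least $e^{-CR}$ on $[-2\log d,0]$. Apply, in turn, optional stopping, Markov's inequality for the derivative of a polynomial, and Chebyshev's bound on growth outside an interval:
$$\beta\ \ge\ e^{-CR}\int_{d^{-2}}^1h\ \ge\ c\,d^{-2}e^{-CR}\max_{[d^{-2},1]}h\ \ge\ c'd^{-2}e^{-CR}\,h(-d^{-2}).$$
Optional stopping from $(t,-d^{-2})$ shows that $h(-d^{-2})$ is at least the probability of reaching $-1$ in the remaining time $t$. Hence
$$h(-d^{-2})\ge\mathbb P\big(W_t/\sqrt2\ge2\log d+5t/4\big)\ge e^{-CR}.$$
So $\beta\ge e^{-CR}$, as claimed.

**(b)** Take $dz=dt$, $dx=v\,dt$, $dv=dW$, with
$$\mathcal X=[0,1]\times[-2,2]\times[-1,1],\qquad\mathcal U=\mathcal X\cap\{z\ge1,\ x\ge0\},\qquad\mathcal I=\{0\}.$$
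Use the obvious linear constraints and a large ball. Let $E=\{\max_{[0,1]}|W|\le1\}$. For $T\ge1$,
$$p(T)=p:=\mathbb P\Big(E,\ \int_0^1W\ge0\Big).$$

Failure in the $\delta$-enlarged problem occurs at a time in $[1-2\delta,1+2\delta]$. It forces $|W|\le1+2\delta$ up to that time, and $\int_0^{1-2\delta}W\ge-C\delta$. Both $\max_{[0,1]}|W|$ and $\int_0^1W$ have bounded densities. Brownian scaling therefore gives $p_\delta(T)\le p+C\delta$.

Let $(H,\beta)$ be feasible. Then $h(x,v)=H(1,1,x,v)-1_{x\ge0}$ is nonnegative on $[-2,2]\times[-1,1]$, and
$$\beta-p\ge\mathbb E[h(x_1,v_1);E].$$
Decompose $W_s=\xi\,s(1-s)+W'_s$, where $\xi$ is a nondegenerate Gaussian variable independent of the centred Gaussian process $W'$. The event $\max_{[0,1]}|W'|\le\frac1{15}$ has positive probability. Condition on such a path $W'$.

Then $v_1=W'_1$ is fixed, and $|\xi|\le1$ implies $E$. As $\xi$ ranges over $[-1,1]$, the variable $x_1=\xi/6+\int_0^1W'$ covers $[-\frac1{10},\frac1{10}]$ with density bounded below. After rescaling,
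$$\beta-p\ge c\inf_{\deg q\le d}\int_{-1}^1|q-1_{x\ge0}|\,dx.$$
Choose an odd $j\in\{d+1,d+2\}$. It is classical that $\operatorname{sign}\mathsf U_j$ is orthogonal on $[-1,1]$ to all polynomials of degree less than $j$. The infimum is therefore at least
$$\Big|\int_0^1\operatorname{sign}\mathsf U_j\,dx\Big|=\tan\frac{\pi}{2j+2}\ge\frac cd.\qquad∎$$

These examples also show that the polynomial degree bounds of Theorem 4 cannot be made subpolynomial. In (a), $\underline\beta_d(T)$ is nondecreasing in $T$, so splitting at $T=\log d$ gives $\widehat\beta_d\ge d^{-C}$ for large $d$. In (b), the process leaves $\mathcal X$ surely, and $\beta_d(\infty)-p(\infty)\ge c/d$.

## 7. Unbounded domains

The framework of [1] also allows unbounded $\mathcal X$. There the answer to its question is negative, but a truncation restores convergence.

**Proposition 11.**

(a) For (15) with $\mathcal X=\mathbb R$, $\mathcal U=(-\infty,-1]$ and $\mathcal I=\{1\}$, we have $p(\infty)=0$, and (2) is satisfiable. Nevertheless there is $c>0$ with $\underline\beta_d(T)+v_0e^{-\gamma T}\ge c$ for all $d$, all $T\geq0$ and all $(V,\gamma)$ satisfying (2).

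(b) Let $\mathcal X,\mathcal U,\mathcal I$ be closed semialgebraic sets with $\mathcal I$ compact. Suppose that the SDE does not explode and that (2) holds. Intersect the sets with a ball of radius $R$ containing $\mathcal I$, and declare $\mathcal X\cap\{|x|=R\}$ unsafe. If $\beta_d^R(T)$ denotes the value of (1) for this instance, then
$$\inf_{R,T,d}\big(\beta^R_d(T)+v_0e^{-\gamma T}\big)=p(\infty).$$

*Proof.* (a) The lognormal law of $X^1_1$ is not determined by its moments. For an indeterminate moment sequence, every real point is an atom of some representing measure [14]. So there is $c>0$ with $\mathbb Eh(X_1^1)\ge c\,h(-1)$ for every polynomial $h\ge0$ on $\mathbb R$.

If $T\ge1$, then $H(0,1)\ge\mathbb EH(1,X_1^1)\ge c$. If $T<1$, then $v_0e^{-\gamma T}\ge V(1)e^{-\gamma}\ge\mathbb EV(X_1^1)\ge c$.

(b) The truncated failure probability lies between $p(T)$ and
$$p(T)+\sup_{x\in\mathcal I}\mathbb P\big(\max_{t\le T}|X^x_t|\ge R\big).$$
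The last probability is upper semicontinuous in $x$, as in the proof of Corollary 2, and decreases to 0 as $R\to\infty$. By Dini's theorem the convergence is uniform on $\mathcal I$. Let $d\to\infty$ using Corollary 2, then $R\to\infty$, and then $T\to\infty$. ∎
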